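\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Binary cubic forms in arbitrary lattices]
{On the reflection of Dirichlet series\\ attached to arbitrary lattices\\ of binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

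\begin{abstract}
We consider Shintani's Dirichlet series for binary cubic forms lying in an
arbitrary lattice, or subject to arbitrary congruence conditions.
We prove that their class numbers always satisfy a relation of
Ohno--Nakagawa type, over every number field. Over $\Q$ we bound the level of
the reflected series, optimally at the primes $p\geq5$, and we show that these
series satisfy no further linear relations apart from the obvious ones.
As an application, each of them is a sum of two series with self dual
functional equations.
\end{abstract}

\maketitle

\section{Introduction}

Class numbers of integral binary cubic forms have been investigated since
Eisenstein. Shintani \cite{Shi} collected them into Dirichlet series and
established a functional equation. Ohno \cite{O} later noticed a second
relation, which exchanges positive and negative discriminants and holds
coefficient by coefficient. Our aim is to find the general form of this relation.

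We write $x=(a,b,c,d)$ for the form $x(u,v)=au^3+bu^2v+cuv^2+dv^3$, and $V$
for the space of these forms. The discriminant is
\[
P(x)=b^2c^2+18abcd-4ac^3-4b^3d-27a^2d^2 .
\]
We let $\GL_2$ act by $(gx)(u,v)=(\det g)^{-1}x((u,v)g)$, so that
$P(gx)=(\det g)^2P(x)$. Put $L_1=\Z^4$ and
$L_2=\{x\in L_1\mid b,c\in3\Z\}$. By a \emph{weight} we mean a function
$\Phi\colon V_\Q\to\C$ which is supported on some lattice and periodic modulo
some lattice. It has \emph{level} $N$ if it is supported on $L_1$ and periodic
modulo $NL_1$. We identify a lattice with its characteristic function.

\begin{defn}\label{defn:xi}
For a weight $\Phi$, choose a congruence subgroup $\Gamma\subset\SL_2(\Z)$
fixing $\Phi$, and put
\[
h(\Phi,D)=\frac1{[\SL_2(\Z):\Gamma]}
\sum_{\substack{x\in\Gamma\backslash V_\Q\\ P(x)=D}}\frac{\Phi(x)}{\#\Gamma_x}
\quad(D\in\Q^\times),
\qquad
\xi_\pm(\Phi,s)=\sum_{\pm D>0}\frac{h(\Phi,D)}{|D|^s}.
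\]
These do not depend on $\Gamma$. We call a weight $\Psi$ a \emph{reflection}
of $\Phi$ if
\[
\xi_-(\Phi,s)=3^{3s}\xi_+(\Psi,s)
\qquad\text{and}\qquad
3\xi_+(\Phi,s)=3^{3s}\xi_-(\Psi,s).
\]
\end{defn}

Ohno, Taniguchi and Wakatsuki \cite{OTW} showed that up to scaling there are ten
$\SL_2(\Z)$-invariant lattices $L_1,\dots,L_{10}$. With their numbering, the
following is known.

\begin{thm}[Nakagawa \cite{N} for $i=1$; \cite{OTW} for $i=7,9$]\label{thm:known}
For $i=1,7,9$, the lattice $L_{i+1}$ is a reflection of $L_i$.
\end{thm}

This fails for $i=3,5$, but Ohno and Taniguchi \cite{OT} recovered relations for
these lattices by passing to linear combinations. Taniguchi and Thorne \cite{TT}
treated divisibility conditions on the discriminant. The most general results
we know are those of O'Dorney \cite{OD1,OD2}. He works over any number field $k$
and covers the $\SL_2(\OO_k)$-invariant lattices, as well as certain weights
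defined by splitting types modulo primes. In all of these works the weight has a
special shape. The lattices invariant only under a smaller arithmetic group
were proposed as a problem in \cite{OTW}. Our first theorem treats all lattices
and all weights.

\begin{thm}\label{thm:main}
There is an absolute constant $C$, a power of $6$, with the following properties.
Let $N\geq1$ and let $R$ be the product of the primes dividing $N$.
\begin{enumerate}
\item Every weight of level $N$ has a reflection which is supported on
$(CR)^{-1}L_1$ and periodic modulo $CRNL_1$.
\item For every lattice $L$ with $NL_1\subset L\subset L_1$ there are finitely
many lattices $L^{(j)}$ between $CRNL_1$ and $(CR)^{-1}L_1$, and rational
numbers $c_j$, such that
\[
\xi_-(L,s)=3^{3s}\sum_jc_j\xi_+(L^{(j)},s),\qquad
3\xi_+(L,s)=3^{3s}\sum_jc_j\xi_-(L^{(j)},s).
\]
\item Both occurrences of $R$ in {\rm(1)} are necessary. For $p\geq5$ and $n\geq2$
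there is a weight of level $p^n$ which has no reflection supported on $e^{-1}L_1$,
and none periodic modulo $ep^nL_1$, with $e$ an integer prime to $p$.
\end{enumerate}
\end{thm}

Reflections exist over every number field as well (Theorem \ref{thm:global}).

Our second theorem determines all linear relations. For $g\in\GL_2(\Q)$ we have
\begin{equation}\label{eq:equiv}
\xi_\pm(\Phi\circ g,s)=|\det g|^{2s}\xi_\pm(\Phi,s).
\end{equation}
Call a weight \emph{trivial} if it is a linear combination of weights
$\Phi-\Phi\circ g$ with $\det g=\pm1$. The series of a trivial weight vanish.
By \eqref{eq:equiv}, any linear relation among the series $r^s\xi_\pm(\Phi,s)$,
where $r\in\Q_{>0}$ and $\Phi$ is any weight, can be put in the form
\eqref{eq:relation} below.

\begin{thm}\label{thm:complete}
Let $m$ run over a finite set of squarefree positive integers. Let $\Phi_m,\Psi_m$
be weights and let $\Phi_m^\sharp$ be a reflection of $\Phi_m$. Then
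\begin{equation}\label{eq:relation}
\sum_m m^s\left(3^{3s}\xi_+(\Psi_m,s)-\xi_-(\Phi_m,s)\right)=0
\end{equation}
holds if and only if $\Psi_m-\Phi_m^\sharp$ is trivial for every $m$.
\end{thm}

Thus every linear relation follows from linearity, \eqref{eq:equiv} and reflection.
In particular the reflection is unique up to trivial weights, and either of the
two identities in Definition \ref{defn:xi} implies the other. For the twenty
series of $L_1,\dots,L_{10}$, the relations with constant coefficients were
determined in \cite{OTW} from a table.

We also extend Ohno's self dual functional equation \cite{O} to all weights. Put
\[
\Lambda_\pm(\Phi,s)=\frac{2^s3^{3s/2}}{\pi^{2s}}\Gamma(s)
\Gamma\Bigl(\frac s2+\frac14\mp\frac16\Bigr)
\Gamma\Bigl(\frac s2+\frac14\mp\frac13\Bigr)
\bigl(\sqrt3\,\xi_+(\Phi,s)\pm\xi_-(\Phi,s)\bigr).
\]

\begin{thm}\label{thm:fe}
Every weight can be written as $\Phi_1+\Phi_{-1}$, where
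$\Lambda_\pm(\Phi_\epsilon,1-s)=\epsilon\Lambda_\pm(\Phi_\epsilon,s)$
for $\epsilon=1,-1$ and for both signs $\pm$.
\end{thm}

We use O'Dorney's reduction \cite{OD1,OD2} of reflection identities to local ones.
It requires that the Fourier transform of a local orbit count, taken on a Galois
cohomology group, be again an orbit count. Rather than compute the counts, we
describe their behaviour as the discriminant tends to $0$, in the manner of
Shalika's germ expansion \cite{Sha}. There are three kinds of germs. Two of them
are exchanged by the Fourier transform. The third comes from the elliptic curves
$Y^2=X^3+Dt^2/4$, and Tate duality for their $3$-isogenies shows that it is fixed.
The link between these isogenies and cubic forms goes back to Selmer, Cassels and
Satg\'e; see Bhargava, Elkies and Shnidman \cite{BES}. We do not obtain a closed
formula for the $c_j$, we do not optimize $C$, and we prove
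Theorem \ref{thm:complete} only over $\Q$.

The plan is as follows. Section \ref{sec:local} introduces the germs and states the
local results, whose proofs are postponed to Section \ref{sec:proof}.
Section \ref{sec:global} constructs reflections, and Section \ref{sec:relations}
determines the linear relations. Section \ref{sec:examples} contains the
functional equation and an explicit family of identities for $\Gamma_0(N)$.

\medskip
\noindent{\bf Notations.}
We put $G=\SL_2$, $\iota=\diag(1,-1)$ and $V'=\{P\neq0\}$. The letter $F$ denotes
a finite extension of $\Q_p$, with integers $\OO$, uniformizer $\pi$, residue
field of order $q$, and $|\pi|=q^{-1}$. We give $\OO$ volume $1$, and $\|\cdot\|$
is the maximum norm. The space of locally constant, compactly supported functions
on $V_F$ is $\cs(V_F)$, and $\cs(i,j)$ consists of those supported on
$\pi^iV_\OO$ and periodic modulo $\pi^jV_\OO$. For the duality theorems of Galois
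cohomology we refer to \cite[Chapter I]{M} and \cite[Chapters VII, VIII]{NSW}.

\section{Transfer of orbital integrals}\label{sec:local}

Let $k$ be a field of characteristic $0$ and $D\in k^\times$. The forms of
discriminant $D$ make up one orbit of $G_{\bar k}$, with base point
$x_D=(0,1,0,-D/4)$. The stabilizer $M_D$ of $x_D$ is cyclic of order $3$.
Its nontrivial elements $m_r$ are indexed by the square roots $r$ of $D$,
where $m_r$ moves the zero $(1:0)$ of $x_D$ to $(r:2)$. As $H^1(k,G)$ is trivial,
the $G_k$-orbits of discriminant $D$ correspond bijectively to the elements of
$H^1(k,M_D)$. We write $[x]$ for the class of $x$. It is $0$ exactly when $x$ is
reducible over $k$. Since $\iota$ fixes $x_D$ and inverts $M_D$, we have
$[\iota x]=-[x]$. The formula
\begin{equation}\label{eq:pairing}
(m_r,m_{r'})\longmapsto\tfrac12\bigl(-1+r'/(3r)\bigr)
\end{equation}
defines a perfect Galois equivariant pairing $M_D\times M_{-27D}\to\mu_3$.
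For $\lambda\in k^\times$, the matrix $\diag(\lambda^{-1},\lambda)$ carries
$\lambda x_D$ to $x_{\lambda^4D}$ and $m_r$ to $m_{\lambda^2r}$, so it preserves
\eqref{eq:pairing}.

Now let $k=F$. If $P(y)=-27P(x)\neq0$, let $\langle x,y\rangle\in\C^\times$ be the
Tate pairing of $[x]$ and $[y]$. By the remarks above,
$\langle\lambda x,\lambda y\rangle=\langle\iota x,\iota y\rangle=\langle x,y\rangle$.
Put $m(x)=\#M_{P(x)}(F)$. The \emph{orbital integral} of $\Phi\in\cs(V_F)$ is the
locally constant function
\[
O_\Phi(x)=m(x)\int_{G_Fx}\Phi\,\Bigl|\frac{dx}{dP}\Bigr|=\int_{G_F}\Phi(gx)\,dg
\qquad(x\in V'_F).
\]
The Haar measure $dg$ defined by this equality does not depend on $x$, since the
form $dx/dP$ is invariant under $G$ and under scalars. Let $\kappa$ be the volume
of $G_\OO$.

\begin{defn}
For a $G_F$-invariant function $f$ on $V'_F$, put
\[
Tf(y)=\sum_x m(x)^{-1}\langle x,y\rangle f(x),
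\]
where $x$ runs over the $G_F$-orbits with $-27P(x)=P(y)$.
We call $\Psi\in\cs(V_F)$ a \emph{transfer} of $\Phi$ if $O_\Psi=TO_\Phi$.
\end{defn}

The operator $T$ is injective, and it commutes with scalars and with $\iota$.
We next define the germs. Let $\Delta(x)=m(x)$ if $x$ is reducible, and
$\Delta(x)=0$ otherwise. For $t\in F^\times$ let $E_{D,t}$ be the elliptic curve
$Y^2=X^3+Dt^2/4$, with the measure $|dX/2Y|$ on $E_{D,t}(F)$. Put
\[
\gamma_t(x)=\begin{cases}
\vol E_{P(x),t}(F)&\text{if $x(u,v)=t$ has a solution in $F^2$},\\
0&\text{otherwise}.\end{cases}
\]
For $z\in F^\times$ we have $\gamma_{z^3t}=|z|^{-1}\gamma_t$ and
$\gamma_t(z^3x)=|z|^{-2}\gamma_t(x)$.

Let $S_{D,t}$ be the curve of forms $(t,0,c,d)$ with $-4tc^3-27t^2d^2=D$.
For a bounded locally constant function $\varphi$ on $F^2$, put
\[
J_t(\varphi)(x)=m(x)\int_{S_{P(x),t}(F)\cap G_Fx}\varphi(c,d)\,
\Bigl|\frac{dc}{54t^2d}\Bigr| .
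\]

\begin{lem}\label{lem:germs}
We have $J_t(1)=|6t|^{-1}\gamma_t$, and
\[
T\gamma_t=\gamma_t,\qquad T\Delta=1,\qquad T1=|3|^{-1}\Delta .
\]
\end{lem}

\begin{proof}
The identity $T\Delta=1$ is clear. The last one follows from the Euler
characteristic formula $\#H^1(F,M_D)=|3|^{-1}\#M_D(F)\,\#M_{-27D}(F)$.

If $x(u,v)=t$, there is a unique $g\in G$ with first row $(u,v)$ such that
$gx\in S_{P(x),t}$. Hence $x$ represents $t$ over $F$ if and only if $G_Fx$ meets
$S_{P(x),t}$. Moreover $g\mapsto gx_D$ makes the curve $x_D(u,v)=t$ into an
$M_D$-torsor over $S_{D,t}$. The completion $x_D(u,v)=tw^3$ of the former curve is
$E_{D,t}$, by $(X,Y)=(tw/v,tu/v)$. The completion of $S_{D,t}$ is $E_{-27D,t}$,
by $(X,Y)=(-3tc,27t^2d/2)$, and here $|dc/54t^2d|=|6t|^{-1}|dX/2Y|$.
We obtain an isogeny $\phi_D\colon E_{D,t}\to E_{-27D,t}$ whose kernel consists of
the three points with $w=0$ and is identified with $M_D$. Up to an automorphism of
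the target it is the standard isogeny
\[
(X,Y)\longmapsto\bigl((X^3+Dt^2)/X^2,\ Y(X^3-2Dt^2)/X^3\bigr),
\]
which pulls $dX/2Y$ back to $dX/2Y$.

By construction, the Kummer map $E_{-27D,t}(F)\to H^1(F,M_D)$ of $\phi_D$ sends
$y\in S_{D,t}(F)$ to $[y]$, up to a fixed sign. Its fibres are open, so its image
$W_D$ is the set of classes that represent $t$. Each nonempty fibre is a coset of
$\phi_D(E_{D,t}(F))$, and therefore has volume
\begin{equation}\label{eq:vol}
\frac{\vol E_{-27D,t}(F)}{\#W_D}=\frac{\vol E_{D,t}(F)}{\#M_D(F)} .
\end{equation}
This gives the formula for $J_t(1)$.

The isogeny $\phi_{-27D}$ has the same kernel as the dual of $\phi_D$. By Tate's
local duality for elliptic curves, $W_D$ and $W_{-27D}$ are exact annihilators of
each other under the cup product coming from the Weil pairing. That pairing is
\eqref{eq:pairing} or its inverse, since the groups have order $3$. Hence on forms
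of discriminant $-27D$, the function $T\gamma_t$ is the characteristic function of
$W_{-27D}$ multiplied by $\#W_D\vol E_{D,t}(F)/\#M_D(F)$.
By \eqref{eq:vol} this is $\gamma_t$.
\end{proof}

The following three statements are proved in Section \ref{sec:proof}.
Part (2) of the theorem is due to O'Dorney \cite{OD1,OD2}; our method gives a
short proof of it.

\begin{thm}\label{thm:local}
\begin{enumerate}
\item There is an integer $\nu=\nu(F)\geq1$, equal to $1$ if $p\geq5$, such that
for all $n\geq1$ every $\Phi\in\cs(0,n)$ has a transfer in $\cs(-\nu,n+\nu)$.
\item If $p\geq5$, then $\one_{V_\OO}$ is a transfer of itself.
\item If $F=\Q_p$, $p\geq5$ and $n\geq2$, there is an $\iota$-invariant
$\Phi\in\cs(0,n)$ which has no transfer supported on $V_\OO$, and no transfer
periodic modulo $p^nV_\OO$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:tame}
Let $p\geq5$.
\begin{enumerate}
\item On $|P|=1$, the orbital integral of $\one_{V_\OO}$ is $\kappa$ times the
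characteristic function of the unramified classes.
\item On $|P|<1$, the orbital integrals of the cosets $(0,1,0,0)+\pi V_\OO$ and
$(t,0,0,0)+\pi V_\OO$, for $t\in\OO^\times$, are $q^{-3}\Delta$ and
$q^{-2}(\gamma_t-\Delta)$ respectively.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:density}
If $O_\Phi=0$, then $\Phi$ is a linear combination of functions $\Psi-\Psi\circ g$
with $\Psi\in\cs(V_F)$ and $g\in G_F$.
\end{prop}

\section{Reflection of the Dirichlet series}\label{sec:global}

Let $k$ be a number field and $\A_{\rm f}$ its ring of finite adeles. Weights on
$V_k$, and the numbers $h(\Phi,D)$ for $D\in k^\times$, are defined as before with
$\OO_k$ in place of $\Z$. Weights are the restrictions of the Schwartz--Bruhat
functions on $V_{\A_{\rm f}}$. Put $I_\Phi(x)=\int_{G_{\A_{\rm f}}}\Phi(gx)\,dg$,
where $\prod_vG_{\OO_v}$ has volume $1$. If $\Phi=\otimes\Phi_v$, then
$I_\Phi=\prod_v\kappa_v^{-1}O_{\Phi_v}$. Strong approximation for $G$ gives
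\begin{equation}\label{eq:unfold}
h(\Phi,D)=\frac1{\#M_D(k)}\sum_{\substack{x\in G_k\backslash V_k\\ P(x)=D}}I_\Phi(x),
\end{equation}
a finite sum. This shows that $h(\Phi,D)$ is independent of $\Gamma$. It also gives
\eqref{eq:equiv}, because conjugation by $\GL_2$ preserves Haar measure on $G$.

\begin{thm}\label{thm:global}
For every weight $\Phi$ on $V_k$ there is a weight $\Phi^\sharp$ such that
\[
h(\Phi^\sharp,-27D)=3^{r(D)}h(\Phi,D)\qquad\text{for all }D\in k^\times,
\]
where $r(D)$ is the number of infinite places at which $D$ is a square.
If $\Phi=\otimes\Phi_v$, we may take $\Phi^\sharp=\otimes\Phi_v^\sharp$ for any
transfers $\Phi_v^\sharp$ that equal $\one_{V_{\OO_v}}$ for almost all $v$.
\end{thm}

\begin{proof}
By linearity we may assume $\Phi=\otimes\Phi_v$. Transfers as in the statement
exist by Theorem \ref{thm:local}, since $T$ commutes with scalars. The rest is
O'Dorney's argument \cite{OD2}, which we recall.

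Put $M=M_D$ and $M'=M_{-27D}$. Let $S$ be a finite set of places containing the
infinite ones, outside which $6D$ is a unit and
$\Phi_v=\Phi_v^\sharp=\one_{V_{\OO_v}}$. Let $H$ and $H'$ be the subgroups of
$H^1(k,M)$ and $H^1(k,M')$ unramified outside $S$. For a function $f$ on
$\prod_{v\in S}H^1(k_v,M)$, put
\[
\widehat f(\beta)=\prod_{v\in S}\#M(k_v)^{-1}\cdot\sum_\alpha\langle\alpha,\beta\rangle f(\alpha),
\qquad\beta\in\prod_{v\in S}H^1(k_v,M').
\]
By Poitou--Tate duality, the images of $H$ and $H'$ in these two products are exact
annihilators of each other. Poisson summation therefore gives
\[
\frac1{\#M(k)}\sum_{\alpha\in H}f(\alpha)
=\frac{c}{\#M'(k)}\sum_{\beta\in H'}\widehat f(\beta)
\]
with $c$ independent of $f$. For $f=1$, the Greenberg--Wiles formula
\cite[(8.7.9)]{NSW} is this identity with $c=1$. Hence $c=1$.

Take $f=\prod\kappa_v^{-1}O_{\Phi_v}$, the product over the finite places in $S$.
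At an infinite place $H^1(k_v,M)=0$, and $\#M(k_v)$ is $3$ or $1$ according as $D$
is a square or not. Thus $\widehat f=3^{-r(D)}\prod\kappa_v^{-1}O_{\Phi_v^\sharp}$.
By \eqref{eq:unfold} and Proposition \ref{prop:tame} (1), the two sides are
$h(\Phi,D)$ and $3^{-r(D)}h(\Phi^\sharp,-27D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(1)} and {\rm(2)}]
A weight of level $N$ is a sum of products $\otimes\Phi_p$ of level $N$. We apply
Theorem \ref{thm:local} (1) at the primes dividing $6N$, and Theorem
\ref{thm:local} (2) at the others. Theorem \ref{thm:global} then gives (1), with
$C=6^{1+\max(\nu(\Q_2),\nu(\Q_3))}$.

If $\Phi=L$, each $\Phi_p$ is invariant under the scalars $\Z_p^\times$, so we may
average its transfer over $\Z_p^\times$. Then $\Phi^\sharp$ is a function on the
finite group $(CR)^{-1}L_1/CRNL_1$ which is constant on the generators of each
cyclic subgroup. By M\"obius inversion it is a linear combination of characteristic
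functions of subgroups, that is, of lattices $L^{(j)}$. The class numbers of
lattices are rational. We may therefore make the coefficients rational by applying
a $\Q$-linear map $\C\to\Q$ that fixes $1$.
\end{proof}

\section{Linear relations of the Dirichlet series}\label{sec:relations}

We return to $k=\Q$. Let $S$ be a finite set of primes containing $2$ and $3$, and
put $\Q_S=\prod_{p\in S}\Q_p$. We say that a weight $\Phi$ is \emph{standard
outside $S$} if $\Phi=\Phi_S\otimes\bigotimes_{p\notin S}\one_{V_{\Z_p}}$.

\begin{prop}\label{prop:indep}
Let $m_1,\dots,m_r$ be distinct squarefree positive integers with prime factors in
$S$. Let $\Phi_1,\dots,\Phi_r$ be $\iota$-invariant weights, standard outside $S$.
If $\sum_ih(\Phi_i,m_iD)=0$ for all rational $D>0$, then the orbital integrals of
each $\Phi_{i,S}$ under $G_{\Q_S}$ vanish identically.
\end{prop}

\begin{proof}
It is enough to treat $i=1$. Choose $N$ whose prime factors are the primes in $S$,
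divisible by every $12m_i$, and such that the matrices $g\equiv1\pmod N$ in
$\prod_{p\in S}\GL_2(\Z_p)$ fix every $\Phi_{i,S}$. Then
$\sqrt{m_i}\in\Q(\zeta_N)$. Let $x_0$ be an irreducible rational form, integral
outside $S$, such that
\[
P(x_0)=m_1D>0,\qquad\sqrt D\notin\Q(\zeta_N).
\]
Such forms are dense in $V_{\Q_S}$. Indeed, given a nonempty open set, we may
require $x_0$ to lie in it, to be irreducible modulo one prime outside $S$, and to
have discriminant exactly divisible by another. The solutions include a coset of a
lattice in $V_\Q$, and this meets the cone $P>0$. The local orbital integrals at
$x_0$ are positive outside $S$. So it suffices to show that $I_{\Phi_1}(x_0)=0$.

Let $\ell_1,\dots,\ell_n$ be distinct primes $\equiv-1\pmod N$ at which $D$ is the
square of a unit. Their Frobenius elements act on $\Q(\zeta_N)$ as complex
conjugation, so each $m_iD$ is also a square at each $\ell_j$. Put
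$Q=\ell_1\cdots\ell_n$ and $g=\diag(1,Q)$. The map $x\mapsto gx$ is a bijection from
the $G_\Q$-orbits of discriminant $m_iD$ to those of discriminant $m_iDQ^2$.
Since $g\equiv\iota^n\pmod N$, it does not change the orbital integrals away from
the $\ell_j$.

Consider $\ell=\ell_j$. As $\ell\equiv2\pmod3$, every class in
$H^1(\Q_\ell,M_{m_iD})=H^1(\Q_\ell,\Z/3)$ is unramified. So the local orbital
integral at $x$ is $\kappa_\ell$. An integral form in $G_{\Q_\ell}gx$ has
discriminant of valuation $2$, and so is nonzero modulo $\ell$. If it had a triple
root modulo $\ell$, it would be equivalent to an Eisenstein form, whereas its
splitting field is unramified. The nonzero forms modulo $\ell$ with a double but not
triple root make up the $G_{\Z/\ell}$-orbit of $u^2v$. By Proposition
\ref{prop:tame} (2), the local orbital integral at $gx$ is thus a positive constant,
depending only on $\ell$, if $x$ is reducible over $\Q_\ell$, and is $0$ otherwise.

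Let $\mathcal X_i$ be the finite set of $G_\Q$-orbits of discriminant $m_iD$ on
which $I_{\Phi_i}\neq0$. No $m_iD$ is a rational square. So \eqref{eq:unfold} and
the hypothesis at $DQ^2$ give
\begin{equation}\label{eq:sieve}
\sum_i\ \sum_{\substack{x\in\mathcal X_i\\ x\text{ reducible over every }\Q_{\ell_j}}}
I_{\Phi_i}(x)=0 .
\end{equation}

Put $\Omega_0=\Q(\zeta_N,\sqrt D)$. Let $\Omega$ be the compositum of $\Omega_0$
with the splitting fields $\Omega_x$ of $x_0$ and of all $x\in\bigcup_i\mathcal X_i$.
The group $B=\Gal(\Omega/\Omega_0)$ permutes the roots of each of these forms
evenly. Complex conjugation $\sigma$ fixes $\sqrt D$ and all the roots, since the
discriminants are positive. For $\tau\in B$, Chebotarev's theorem gives infinitely
many primes $\ell$ with Frobenius element $\sigma\tau$. Almost all of them are
allowed in \eqref{eq:sieve}, and $x$ is reducible over $\Q_\ell$ exactly when $\tau$
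fixes its roots. Hence for every subgroup $B'\subset B$, the sum of the
$I_{\Phi_i}(x)$ over the $x$ whose roots are fixed by $B'$ is zero.

The subgroup $B_0$ fixing the roots of $x_0$ has index $3$ in $B$, because
$\Omega_{x_0}$ is an $S_3$-extension and $\Omega_0$ is abelian. Subtract the relation
for $B$ from that for $B_0$. The forms that remain are irreducible and satisfy
$\Omega_x\Omega_0=\Omega_{x_0}\Omega_0$. Now $\Omega_x$ is the fixed field of the
centre of $\Gal(\Omega_x\Omega_0/\Q)$, since $S_3$ has trivial centre and
$\Omega_0$ is abelian. Thus $\Omega_x=\Omega_{x_0}$. This forces $i=1$ and
$x\in\GL_2(\Q)x_0$, and comparing discriminants we get
$x\in G_\Q x_0\cup G_\Q\iota x_0$. As $I_{\Phi_1}(\iota x_0)=I_{\Phi_1}(x_0)$, we
conclude that $I_{\Phi_1}(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Equation \eqref{eq:relation} is equivalent to
$\sum_mm^s\xi_+(\Psi_m-\Phi_m^\sharp,s)=0$, so the condition is sufficient.
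Conversely, any weight $\Phi$ differs from $\frac12(\Phi+\Phi\circ\iota)$ by a
trivial weight. We may thus apply Proposition \ref{prop:indep}, with $S$ large, to
the symmetrizations of the $\Psi_m-\Phi_m^\sharp$.

It remains to see that a weight standard outside $S$ is trivial if its orbital
integrals at $S$ vanish. The kernel of a tensor product of linear maps is the sum of
the subspaces obtained by replacing one factor by its kernel. By Proposition
\ref{prop:density}, such a weight is therefore a linear combination of weights
$\Psi-\Psi\circ g$ with $g\in G_{\A_{\rm f}}$. Since $\Psi$ has an open stabilizer
and $G_\Q$ is dense, we may take $g\in G_\Q$.
\end{proof}

\begin{cor}\label{cor:localglobal}
Let $\Phi$ and $\Psi$ be $\iota$-invariant and standard outside $S$. If $\Psi$ is a
reflection of $\Phi$, then $O_{\Psi_S}=(\otimes_{p\in S}T)\,O_{\Phi_S}$.
\end{cor}

\begin{proof}
Let $\Phi^\sharp$ be built from local transfers as in Theorem \ref{thm:global},
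standard outside $S$. As $T$ commutes with $\iota$, we may take it $\iota$-invariant.
Now apply Proposition \ref{prop:indep} to $\Psi-\Phi^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(3)}]
Let $\Phi_p$ be as in Theorem \ref{thm:local} (3), and let
$\Phi_\ell=\one_{V_{\Z_\ell}}$ for $\ell\neq p$. Suppose that $\Psi$ is a reflection
with one of the two properties in question. We may assume it is $\iota$-invariant,
and apply Corollary \ref{cor:localglobal} with $S$ large. At each
$\ell\in S\setminus\{p\}$, integrate $\Psi_S$ over an orbit on which
$TO_{\Phi_\ell}\neq0$. The result is a nonzero multiple of a transfer of $\Phi_p$
which is supported on $V_{\Z_p}$ or periodic modulo $p^nV_{\Z_p}$.
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:proof}

This section uses nothing from Sections \ref{sec:global} and \ref{sec:relations}.
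We write $A\lesssim B$ for $A\leq cB$, and we say that a statement holds for
$A\ll B$ if it holds whenever $A<\varepsilon B$. The positive constants $c$ and
$\varepsilon$ may change from line to line, but they depend only on $F$ and on the
constants in the hypotheses. \emph{When $p\geq5$ they all equal $1$}, so that
$\lesssim$ means $\leq$ and $\ll$ means $<$.

A form with first coefficient $a\neq0$ is uniquely a translate
$y(u+\beta v,v)$ of a form $y=(a,0,c,d)$, and the Jacobian of this change of
variables is $3a$. Hence
\begin{equation}\label{eq:slice}
\begin{gathered}
O_\Phi=\int_{F^\times}|3a|\,J_a(\varphi_a)\,da,\\
\varphi_a(c,d)=\int_F\Phi(a,3a\beta,c+3a\beta^2,d+c\beta+a\beta^3)\,d\beta .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:slice}
Let $0<\rho\lesssim|a|$. Suppose that $\varphi$ is supported on
$\|(c,d)\|\lesssim|a|$ and is invariant under translations of norm $\ll\rho$.
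\begin{enumerate}
\item If $|\lambda-1|\ll1$ and $|\lambda-1||P(x)|^{1/4}\ll\rho$, then
$J_a(\varphi)(\lambda x)=J_a(\varphi)(x)$.
\item On $|P|^{1/4}\ll\rho$ we have
\[
J_a(\varphi)=\frac{\varphi(0)}{|6a|}\gamma_a
+\Delta\cdot\int_{S_{0,a}(F)}(\varphi-\varphi(0))\Bigl|\frac{dc}{54a^2d}\Bigr| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=P(x)$ and fix a small $\eta>0$, with $\eta=1$ if $p\geq5$. For $|D'|\leq|D|$,
call a point of $S_{D',a}(F)$ \emph{remote} if $|D|<\eta|a^2d^2|$. Let $\psi$ fix
$a$ and $c$, and multiply $d$ by the square root near $1$ of $1+(D-D')/(27a^2d^2)$.
It maps the remote part of $S_{D,a}(F)$ bijectively onto that of $S_{D',a}(F)$. It
preserves $|d|$, and hence the measure. If $|d|\lesssim|a|$, then
$|a^2d|\gtrsim|ad|^{3/2}\gtrsim|D|^{3/4}$, so $\psi$ moves $d$ by
\begin{equation}\label{eq:move}
|D-D'|/|54a^2d|\lesssim|D-D'|\,|D|^{-3/4}.
\end{equation}
For larger $|d|$, the function $\varphi$ vanishes at the point and at its image.

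Remote points are reducible. Indeed, the points of $S_{0,a}(F)$ are given by
$(c,d)=(-3ar^2,2ar^3)$ with $r\in F$. Applying $\psi$ with $D'=0$, we see that a
remote point $y$ satisfies $y(rz,1)=ar^3(z^3-3z+2w)$ with $r\neq0$ and $w$ near $1$.
By Hensel's lemma this has a root near $z=-2$.

(1) Let $D'=\lambda^4D$. By \eqref{eq:move}, $\psi$ preserves $\varphi$, so the
remote points contribute equally to the two sides. For the other points write
$\lambda=\mu^3$ with $|\mu-1|\lesssim|\lambda-1|$, and use the map
\begin{equation}\label{eq:scale}
y=(a,0,c,d)\longmapsto(a,0,\mu^4c,\mu^6d)=\lambda\,y(\mu^{-1}u,\mu v).
\end{equation}
It preserves $|c|$, $|d|$ and the measure, and it takes $G_Fx$ to $G_F\lambda x$.
If $y$ is not remote and $\|(c,d)\|\lesssim|a|$, then
$|d|^4\lesssim|a^2d^2|\lesssim|D|$ and $|c|^4\lesssim|ac^3|\lesssim|D|$.
So $y$ moves by $\lesssim|\lambda-1||D|^{1/4}$, and $\varphi$ is preserved.

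(2) On the support of $\varphi-\varphi(0)$ we have $\|(c,d)\|\gtrsim\rho$, hence
$\max(|ac^3|,|a^2d^2|)\gtrsim\rho^4$. When $|D|^{1/4}\ll\rho$, the points of
$S_{D,a}(F)$ and $S_{0,a}(F)$ in this support are therefore remote. They are
reducible, and $\psi$ with $D'=0$ preserves $\varphi$ by \eqref{eq:move}.
So $J_a(\varphi-\varphi(0))$ is the second term of the formula.
The first term is $J_a(\varphi(0))$, by Lemma \ref{lem:germs}.
\end{proof}

We record one integral, for arbitrary $p$. The forms in $(0,1,0,0)+4\pi V_\OO$ are
reducible by Hensel's lemma. For fixed $a,b,c$, the map $d\mapsto P$ is a bijection
$4\pi\OO\to16\pi\OO$ whose derivative has absolute value $|4|$. So the orbital
integral of this coset is
\begin{equation}\label{eq:node}
|16\pi^3|\,\Delta\cdot\one_{|P|\leq|16\pi|}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
If $D$ is a unit, $g\mapsto gx_D$ is a torsor over $\OO$ under the finite \'etale
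group $M_D$, and $H^1(\OO,G)$ is trivial. So an orbit of discriminant $D$ meets
$V_\OO$ if and only if its class is unramified. For $x\in V_\OO$ in such an orbit,
$gx\in V_\OO$ if and only if $g\in G_\OO$. This proves (1).

The first formula of (2) is \eqref{eq:node}. For the second coset, $\varphi_a$ is
$q^{-1}$ times the characteristic function of $(\pi\OO)^2$ if $a\in t+\pi\OO$, and is
zero otherwise. For such $a$ we have $\gamma_a=\gamma_t$. In the parameter $r$, the
measure on $S_{0,a}(F)$ is $|r|^{-2}dr$, and $\int_{|r|\geq1}|r|^{-2}dr=1$.
Now apply \eqref{eq:slice} and Lemma \ref{lem:slice} (2) with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} {\rm(2)}]
Since $T$ commutes with scalars, it suffices to show that $T$ fixes the orbital
integral of $V_\OO\setminus\pi V_\OO$. On $|P|=1$ this follows from Proposition
\ref{prop:tame} (1), as the unramified subgroups are exact annihilators of each
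other and the one in $H^1(F,M_D)$ has order $\#M_D(F)$.
Modulo $\pi$, the nonzero forms of discriminant $0$ consist of $q(q^2-1)$ forms
equivalent to $u^2v$ and $q^2-1$ forms each equivalent to some $tu^3$. In the sum of
their orbital integrals on $|P|<1$, the multiples of $\Delta$ cancel. What remains is
a linear combination of the $\gamma_t$, which is fixed by $T$.
\end{proof}

To realize the constant germ we use the Euler characteristic of a subtree, a device
familiar from \cite{K}. Put
\[
\|x\|_\theta=\max\bigl(q^{3\theta/2}|a|,\ q^{\theta/2}|b|,\ q^{-\theta/2}|c|,\ q^{-3\theta/2}|d|\bigr).
\]
Let $V_1=\pi^2\OO\times\pi\OO\times\OO\times\pi^{-1}\OO$ be the unit ball of
$\|\cdot\|_1$, and put
\[
\Theta=\one_{V_\OO}+\one_{V_1}-(q+1)\one_{V_\OO\cap V_1}\in\cs(-1,2).
\]
Note that $\Theta(0)=1-q\neq0$.

\begin{lem}\label{lem:tree}
We have $O_\Theta=\kappa\one_U$, where $U$ is stable under $\OO^\times$, is contained
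in $\{|P|\leq1\}$, and contains all $x\in V'_F$ with $|P(x)|\ll1$.
\end{lem}

\begin{proof}
For a vertex $z=F^\times\GL_2(\OO)g$ of the Bruhat--Tits tree, put
$N_z(x)=|\det g|^{-1/2}\|gx\|$. At the vertices $\diag(1,\pi^j)g$ this equals
$|\det g|^{-1/2}\|gx\|_j$, which is convex in $j$. Hence the vertices with
$N_z(x)\leq1$ span a subtree, possibly empty. The group $G_F$ has two orbits of
vertices, with stabilizers of volume $\kappa$, and one orbit of edges, with
stabilizers of volume $\kappa/(q+1)$. So the subtree is finite, and
$\kappa^{-1}O_\Theta(x)$ is its number of vertices minus its number of edges.
This is $1$ on the set $U$ where the subtree is nonempty, and $0$ elsewhere.

Clearly $U$ is stable under $\OO^\times$, and $|P(x)|\leq N_z(x)^4$. Moreover $x\in U$
as soon as $\GL_2(F)x$ contains some $y\in V_\OO$ with $|P(y)|\geq|P(x)|$. There are
finitely many $\GL_2(F)$-orbits in $V'_F$, so this holds for small $|P(x)|$.
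If $p\geq5$, take for $y$ the form attached to the maximal order of the cubic algebra
of $x$. The valuation of $P(y)$ is at most $2$ and has the same parity as that of
$P(x)$. So $|P(x)|<1$ suffices.
\end{proof}

Fix $n\geq1$ and put $\rho=q^{1-n}$. Call a $G_F$-invariant function $f$ on $V'_F$
\emph{admissible} if
\begin{itemize}
\item[(a)] $f$ is supported on $|P|\lesssim1$;
\item[(b)] $f(\lambda x)=f(x)$ when $|\lambda-1|\ll1$ and
$|\lambda-1||P(x)|^{1/4}\ll\rho$;
\item[(c)] on $|P|^{1/4}\ll\rho$, $f$ is a linear combination of $1$, $\Delta$ and
the $\gamma_t$ with $\rho\lesssim|t|\leq1$.
\end{itemize}
The constants here are not allowed to depend on $n$. By Lemma \ref{lem:germs},
\emph{if $f$ is admissible then so is $Tf$}.

\begin{lem}\label{lem:adm}
If $\Phi\in\cs(0,n)$ and $\Phi(0)=0$, then $O_\Phi$ is admissible.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is the characteristic function of a nonzero coset. After
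applying an element of $G_\OO$, we may also assume $\|x\|\lesssim|a|$ on this coset.
For $q>2$ this is because a nonzero cubic form over the residue field cannot vanish
on the whole projective line. For $q=2$ we first divide the coset into cosets modulo
$\pi^{n+j}V_\OO$, with $j$ a constant, and use that the maximum over $g\in G_\OO$ of
the absolute value of the first coefficient of $gx$ is a norm.

In \eqref{eq:slice} only $\rho\lesssim|a|\leq1$ and $|\beta|\lesssim1$ now contribute.
Hence $\varphi_a$ satisfies the hypotheses of Lemma \ref{lem:slice}, and integrating
its conclusions over $a$ gives (b) and (c). Condition (a) is clear.
\end{proof}

\begin{lem}\label{lem:realize}
Each function listed in {\rm(c)} agrees on $|P|^{1/4}\ll\rho$ with an admissible
$O_\Psi$, where $\Psi\in\cs(-\nu,n+\nu)$ and $\nu$ is a constant, equal to $1$ if
$p\geq5$.
\end{lem}

\begin{proof}
For $\Delta$, use a multiple of the coset $\pi^{n-1}((0,1,0,0)+4\pi V_\OO)$ and
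\eqref{eq:node}. For $1$, use $\kappa^{-1}\Theta(\pi^{1-n}x)$ and Lemma
\ref{lem:tree}. For $\gamma_t$, consider the coset $(t,0,0,0)+\pi^{n+j}V_\OO$.
Here $j$ is a constant, zero if $p\geq5$, chosen so that $\|x\|=|t|$ and $a/t$ is the
cube of a unit throughout the coset. Its orbital integral is admissible by Lemma
\ref{lem:adm}. By \eqref{eq:slice} and Lemma \ref{lem:slice} (2), on
$|P|^{1/4}\ll\rho$ it is a positive multiple of $\gamma_t$ plus a multiple of
$\Delta$. We subtract the latter using the first case.
\end{proof}

\begin{lem}\label{lem:rep}
There is a constant $C_1$, equal to $q^{3/2}$ if $p\geq5$, such that every
$G_F$-orbit in $V'_F$ contains a form $x$ with the following properties. First,
$\|x\|\leq C_1|P(x)|^{1/4}$. Second, if $y\in V_F$ and
$r=C_1\|y\||P(x)|^{-1/4}<1$, then $x+y\in\lambda G_Fx$ for some $\lambda\in F$ with
$|\lambda-1|\leq r$.
\end{lem}

\begin{proof}
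The map $(\lambda,g)\mapsto\lambda gx$ from $\GL_1\times G$ to $V$ has Jacobian
$\pm2P(x)$ at the identity, in the standard basis of the Lie algebra. The statement
is invariant under scalars, and $F^\times\times G_F$ has finitely many orbits on
$V'_F$. So the inverse function theorem gives some $C_1$.

Let $p\geq5$, and let $D$ be the discriminant of the orbit. We can choose
$x=(a,0,c,d)$ with $|ac^3|\leq|D|$ and $|a^2d^2|\leq|D|$. In an irreducible orbit any
form $(a,0,c,d)$ will do, since it is not remote, and in the reducible orbit we take
$(-D/4,0,1,0)$. Define $\theta$ by $q^{3\theta/2}|a|=|D|^{1/4}$. Then
$\|x\|_\theta=|D|^{1/4}$. Acting by $\diag(\pi,\pi^{-1})$ changes $\theta$ by $2$, so
we may assume $|\theta|\leq1$. The norms $\|\cdot\|$ and $\|\cdot\|_\theta$ then differ
by a factor of at most $q^{3/2}$, which gives the first property.

Over a finite Galois extension of $F$, choose a diagonal matrix $h$ with
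$|\det h|=|D|^{-1/2}$ and $\|hy\|=|D|^{-1/4}\|y\|_\theta$ for all $y$. Then $hx$ is
integral with unit discriminant, and $\|hy\|\leq r<1$. By Hensel's lemma there is a
unique pair $(\lambda,g)$ congruent to $(1,1)$ modulo the maximal ideal with
$\lambda ghx=h(x+y)$, and it satisfies $|\lambda-1|\leq r$. The conditions that single
out $(\lambda,h^{-1}gh)$ among the pairs carrying $x$ to $x+y$ involve only absolute
values. Hence this pair is Galois invariant, and so is defined over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} {\rm(1)}]
We first reduce to the case where $O_\Phi$ is admissible. If $p\geq5$, subtract
$\Phi(0)\one_{V_\OO}$, which is its own transfer, and apply Lemma \ref{lem:adm}.
If $p\leq3$, we may assume $n\geq3$. Then $\Phi$ is the sum of a function to which
Lemma \ref{lem:adm} applies and a multiple of $\Theta(\pi^{-1}x)$, whose orbital
integral is admissible by Lemma \ref{lem:tree}.

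So $TO_\Phi$ is admissible. After subtracting orbital integrals supplied by Lemma
\ref{lem:realize}, we are left with a function $f$ that satisfies (b) and is supported
on $\rho\lesssim|P|^{1/4}\lesssim1$. For $x$ in this range let
\[
U_x=\{\lambda\in F:\ |\lambda-1|<\varepsilon\rho|P(x)|^{-1/4}\}.
\]
Here $\varepsilon$ is a constant, equal to $1$ if $p\geq5$, so small that $U_x$ is a
subgroup of $1+\pi\OO$ and (b) applies to its elements. Then $f$ is a finite linear
combination of the characteristic functions of the open sets $U_xG_Fx$.

Choose $x$ in its orbit as in Lemma \ref{lem:rep}. For a large enough constant $\nu$,
\[
x\in\pi^{-\nu}V_\OO,\qquad x+\pi^{n+\nu}V_\OO\subset U_xG_Fx .
\]
If $p\geq5$ we can take $\nu=1$. Indeed $\|x\|\leq q^{3/2}$ implies $\|x\|\leq q$,
and $q^{3/2}q^{-n-1}<\rho$. The orbital integral of the coset $x+\pi^{n+\nu}V_\OO$ is
nonnegative, positive at $x$, and supported on $U_xG_Fx$. Averaging the
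characteristic function of the coset over $U_x$ gives an element of
$\cs(-\nu,n+\nu)$ whose orbital integral is a positive multiple of the characteristic
function of $U_xG_Fx$. Hence $f$ is the orbital integral of an element of
$\cs(-\nu,n+\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} {\rm(3)}]
Let $\Phi$ be the characteristic function of the reducible $x\in V_\OO$ with
$P(x)\equiv1\pmod{p^n}$. By Proposition \ref{prop:tame} (1), $TO_\Phi$ equals
$\kappa/3$ where $P\in-27(1+p^n\OO)$, and $0$ elsewhere. The form $y=(p^{-1},0,0,p)$
has discriminant $-27$ and defines a ramified cubic field, so $G_Fy$ does not meet
$V_\OO$. Hence no transfer is supported on $V_\OO$.

Let $\Psi$ be periodic modulo $p^nV_\OO$, and put $\mu=1+p^{n-1}$. We claim that
$O_\Psi(\mu^3y)=O_\Psi(y)$. Since $\mu^{12}\notin1+p^n\OO$, this shows that $\Psi$ is
not a transfer. The zero coset contributes to neither side. As in Lemma \ref{lem:adm},
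we may therefore assume that each $\varphi_a$ is periodic modulo $p^n$ and supported
on $\|(c,d)\|\leq|a|$. A point $(a,0,c,d)\in G_Fy$ in this region is not remote, so
$|ac^3|\leq1$ and $|a^2d^2|\leq1$. If $\|(c,d)\|\geq1$, these inequalities would make
the point integral. Thus $c,d\in p\OO$, and the map \eqref{eq:scale} preserves
$\varphi_a$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $\cs_0$ be the span of the functions $\Psi-\Psi\circ g$, and let $\cs'$ be the
space of functions in $\cs(V_F)$ supported on $V'_F$. The $G_F$-orbits with $P=0$ are
those of $0$, of $u^2v$, and of $tu^3$ for $t\in F^\times/F^{\times3}$. Each carries
at most one invariant distribution up to scalars. Hence
\[
\dim\cs(V_F)/(\cs_0+\cs')\leq2+[F^\times:F^{\times3}].
\]
Taking the germ of $O_\Phi$ as $P\to0$ defines a linear map on this quotient. By Lemma
\ref{lem:realize}, its image contains $1$, $\Delta$ and all the $\gamma_t$. We show
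that these germs are linearly independent when $t$ runs over representatives of
$F^\times/F^{\times3}$.

Under $x\mapsto\pi^3x$, the functions $1$ and $\Delta$ are invariant, while $\gamma_t$
is multiplied by $q^2$. The first two are independent because irreducible forms exist.
So it suffices to rule out a relation among the $\gamma_t$ on all of $V'_F$.
For $D=w^2$, the curve $E_{D,t}$ is $Z(Z+wt)=X^3$ with the differential $dZ/3X^2$.
Substituting $Z=wtz$ and counting cube roots with the characters $\chi$ of
$F^\times/F^{\times3}$, we get
\begin{gather*}
\gamma_t(x_{w^2})=c_F|wt|^{-1/3}\sum_\chi\chi(wt)^2B(\chi),\\
B(\chi)=\int_F\chi(z(z+1))\,|z(z+1)|^{-2/3}dz,
\end{gather*}
with a constant $c_F>0$. This beta integral equals
$\Gamma_F(\chi|\cdot|^{1/3})^2/\Gamma_F(\chi^2|\cdot|^{2/3})$, where $\Gamma_F$ is the
gamma function of $F$ \cite[Chapter II]{Ta}. As $\Gamma_F(\chi|\cdot|^s)$ has no zero
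or pole for $0<s<1$, every $B(\chi)$ is nonzero. Letting $w$ vary, we obtain the
independence from that of the characters.

The germ map is therefore injective on the quotient, and $O_\Phi=0$ implies
$\Phi\in\cs_0+\cs'$. So we may assume $\Phi\in\cs'$. Now $V'_F$ is a disjoint union of
open sets $U'G_Fx\cong U'\times G_Fx$, with $U'$ a small compact open group of scalars.
On such a set the assertion is the uniqueness of the invariant distribution on $G_Fx$.
\end{proof}

\section{The functional equation and examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
Write $\xi={}^t(\xi_+,\xi_-)$ and
$A=\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$.
By F.~Sato's functional equation, in the form given in \cite[Section 4]{TT}, for every
weight $\Phi$ there is a weight $\widehat\Phi$, its Fourier transform, such that
$\xi(\Phi,1-s)=3^{3s}M(s)\xi(\widehat\Phi,s)$. Here
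\[
M(s)=\frac{3^{3s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma\bigl(s-\tfrac16\bigr)
\Gamma\bigl(s+\tfrac16\bigr)
\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}.
\]
Let $\Psi$ be a reflection of $\widehat\Phi$, and put
$\Phi'=\frac13\Psi\circ\diag(1,27)$. From \eqref{eq:equiv} and $A^2=3$ we get
$A\xi(\Phi',s)=3^{3s}\xi(\widehat\Phi,s)$. Hence $\xi(\Phi,1-s)=M(s)A\xi(\Phi',s)$.
By the diagonalization of $M(s)A$ in \cite{DW} and \cite[p.~1088]{O}, this says
$\Lambda_\pm(\Phi,1-s)=\Lambda_\pm(\Phi',s)$. Replacing $s$ by $1-s$ exchanges the
roles of $\Phi$ and $\Phi'$. So we may take
$\Phi_\epsilon=\frac12(\Phi+\epsilon\Phi')$.
\end{proof}

The germs $\gamma_t$ give explicit identities of exactly the same shape as
Theorem \ref{thm:known}. Let $\chi$ be a primitive cubic Dirichlet character whose
conductor $N$ is prime to $6$, so that $N$ is squarefree. Let $L_{i,\chi}$ be the weight
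equal to $\chi(a)$ on $\{x\in L_i\mid b\equiv c\equiv d\equiv0\pmod N\}$ and to $0$
elsewhere. It is invariant under $\Gamma_0(N)$.

\begin{thm}\label{thm:twist}
For $i=1,7,9$ we have
\[
\xi_-(L_{i,\chi},s)=3^{3s}\xi_+(L_{i+1,\chi},s),\qquad
3\xi_+(L_{i,\chi},s)=3^{3s}\xi_-(L_{i+1,\chi},s).
\]
\end{thm}

\begin{proof}
The lattices $L_i$ are $\GL_2(\Z)$-invariant and standard outside $S=\{2,3\}$
\cite{OTW}. By Theorem \ref{thm:known} and Corollary \ref{cor:localglobal}, the
components of $L_{i+1}$ at $2$ and $3$ are transfers of those of $L_i$, up to two
constants whose product is $1$. For $p\mid N$, Proposition \ref{prop:tame} (2) shows
that the orbital integral of the component at $p$ is $p^{-2}\sum_t\chi_p(t)\gamma_t$ on
$|P|<1$ and zero elsewhere. Here $t$ runs over the units modulo $p$, and the term
$\Delta$ drops out because $\sum_t\chi_p(t)=0$. This function is fixed by $T$.
Now apply Theorem \ref{thm:local} (2) at the remaining primes, and Theorem
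\ref{thm:global}.
\end{proof}

To illustrate, take $i=1$ and $N=7$. There is no cubic field of discriminant $-147$, so
no form in $L_1$ of this discriminant has a triple root modulo $7$. In $L_2$, the forms
of discriminant $3969=27\cdot147$ with a triple root modulo $7$ fall into three
$\GL_2(\Z)$-classes, each with three automorphisms:
\[
\begin{array}{c|ccc}
x&(1,0,-21,-35)&(2,3,-9,-12)&(3,3,-6,-3)\\ \hline
x\bmod7&u^3&2(u+4v)^3&3(u-2v)^3
\end{array}
\]
Their total contribution is proportional to $\chi(1)+\chi(2)+\chi(3)=0$, in agreement
with Theorem \ref{thm:twist}.

\end{document}
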